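\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\up}{{\uparrow}}
\newcommand{\da}{{\downarrow}}
\newcommand{\op}{\mathfrak{o}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\void}{\mathsf{O}}
\newcommand{\Fi}{\mathsf{Filt}}
\newcommand{\fe}{\Fi_{\mathcal{E}}}
\newcommand{\fse}{\Fi_{\mathcal{SE}}}
\newcommand{\Ra}{\mathsf{R}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
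\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\fit}{fit}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\cf}{cf}

\title{Lattices of Raney extensions: a converse to the interval theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suarez proved that the Raney extensions of a frame $L$ form the interval $\Ra(L)=[\fe(L),\fse(L)]$ of sublocales between the exact and the strongly exact filters, and that their spectra fill the interval $[\pt_D(L),\pt(L)]$. We prove a converse. For a frame $M$ and a sublocale $\K\se\fse(M)$, we show that some frame surjection $L\to M$ induces an isomorphism $\Ra(L)\cong[\K,\fse(M)]$ if and only if every Boolean sublocale of $M$ with kernel in $\K$ is smooth. It follows that, up to a complete Boolean direct factor, the lattices $\Ra(L)$ are exactly the intervals $[\K,\fse(M)]$ with $\K$ arbitrary. We show that the factor cannot be omitted. For $T_1$ topologies one gets exactly the full sublocale lattices of the frames $\fse(M)$. The principal ideals of the lattices $\Ra(L)$ are exactly the intervals of arbitrary sublocale lattices, and each of these is realized by extensions which all have the same spectrum and of which only the least is proper. We also characterize the frames whose Raney extensions are determined by their spectra, those whose extensions are all spatial, and those whose extensions are all proper. Finally, we determine when exact sublocales and D-sublocales coincide, answering a question of Suarez.
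\end{abstract}

\tableofcontents

\section{Introduction}

A $T_0$ space cannot be recovered from its frame of opens, but it can be recovered from the embedding of that frame into the lattice of saturated sets. In \cite{suarez} such embeddings are axiomatized under the name of \emph{Raney extensions}, and this leads to a dual adjunction with topological spaces which fixes every $T_0$ space. The part of the adjunction lying over a fixed frame $L$ is described there by two results. The first, which we call the \emph{interval theorem}, identifies the lattice of Raney extensions of $L$ as
\[
\Ra(L)=[\fe(L),\fse(L)],
\]
an interval in the lattice of sublocales of the frame $\fse(L)$ of strongly exact filters. The second says that taking spectra maps $\Ra(L)$ onto the interval of subsets $[\pt_D(L),\pt(L)]$. The latter interval is always a powerset. The two results do not say what the former can look like, or how much is lost in passing to spectra. These are the questions we address.

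Later work has dealt with the endpoints of $\Ra(L)$ and with a special class of its members. Prezado and Suarez \cite{prezado} study the endpoints as initial and terminal objects of a fiber. The \emph{proper} extensions, in which joins of opens distribute over binary meets, are related to McKinsey--Tarski algebras in \cite{brsw}, where properness is built into the definition, and to strictly zero-dimensional biframes in \cite{biframes}. We know of no earlier realization theorem for the lattices $\Ra(L)$, and of no earlier example of a Raney extension which is not proper.

\medskip

In Section \ref{s:convex} we describe sublocales of $\fse(L)$ by means of the \emph{convex} sublocales of $L$, which are the intersections of a fitted and a closed sublocale. We start from the correspondence between filters and fitted sublocales developed in \cite{mps}, \cite{jakl} and \cite{biframes}. The gap between $\fe(L)$ and $\fse(L)$ turns out to be measured by the convex sublocales which are \emph{rare}, that is, contain no nonvoid locally closed sublocale.

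\medskip

In Section \ref{s:real} we prove the main result, Theorem \ref{t:main}. Given a frame $M$ and a sublocale $\K\se\fse(M)$, we ask for a frame surjection $L\to M$ which induces an isomorphism
\[
\Ra(L)\cong[\K,\fse(M)].
\]
We show that there is a single obstruction: $\K$ must not contain the kernel of a nonvoid rare Boolean sublocale. When the obstruction is absent, we build $L$ by gluing a complete Boolean algebra to $M$. As a corollary we identify the quotients of $T_D$ Raney extensions.

\medskip

In Section \ref{s:spectra} we turn to spectra. We show that the surjection $\Ra(L)\to[\pt_D(L),\pt(L)]$ is an isomorphism exactly when every nonvoid rare convex sublocale has a closed point, and we find the frames over which every Raney extension is a fixpoint of the adjunction. The same method characterizes the frames all of whose extensions are proper. It also characterizes the frames whose exact sublocales are the D-sublocales, which is asked for at the end of \cite{suarez}.

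\medskip

In Section \ref{s:lattices}, finally, we classify the lattices themselves. A lattice $\Lambda$ satisfies $\Lambda\times B\cong\Ra(L)$ for some frame $L$ and some complete Boolean algebra $B$ if and only if it is isomorphic to an interval $[\K,\fse(M)]$, with no condition on $\K$ (Theorem \ref{t:filters}). Every interval of every sublocale lattice occurs as a principal ideal of some $\Ra(L)$ on which the spectrum is constant (Theorem \ref{t:ideals}). The lattices coming from $T_1$ spaces are exactly those of the form $\Ss(\fse(M))$ (Theorem \ref{t:t1}). One would like to take $B$ trivial in Theorem \ref{t:filters}, and we prove that this is impossible (Theorem \ref{t:factor}). All these descriptions are in terms of lattices of sublocales; we do not give lattice-theoretic axioms for $\Ra(L)$.

\section{Background}

We assume the Axiom of Choice throughout.

\subsection{Sublocales}

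We follow \cite{pp}, where the facts in this subsection can be found. We write $\Ss(L)$ for the coframe of sublocales of a frame $L$, and $\void=\{1\}$ for the \emph{void} sublocale. Two sublocales \emph{meet} if their intersection is nonvoid. The surjection onto a sublocale $S$ is $\nu_S:L\to S$, and the complement of $S$, if it exists, is $S^*$. The open and closed sublocales $\op(a)$ and $\cl(a)$ are complementary. Since $\bigcap_i\cl(a_i)=\cl(\bigvee_ia_i)$, a nonvoid sublocale of $\op(\bigvee_ia_i)$ meets some $\op(a_i)$. The closure of $S$ is $\overline S=\cl(\bigwedge S)$. The \emph{fitting} $\fit(S)$ is the intersection of the open sublocales containing $S$, and $S$ is \emph{fitted} if it equals its fitting. We call the sublocales $S\cap\cl(a)$ the \emph{closed pieces} of $S$.

A sublocale is \emph{locally closed} if it has the form $\op(v)\cap\cl(u)$. One may assume $u\le v$, and then it is isomorphic to the interval $[u,v]$. We have
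\begin{equation}\label{e:lc}
\op(v)\cap\cl(u)\se\op(w)\iff v\le u\vee w,\qquad
\op(v)\cap\cl(u)\se\cl(w)\iff v\wedge w\le u.
\end{equation}
Every sublocale $S$ satisfies
\begin{equation}\label{e:zd}
S=\bigcap_{u\in L}\bigl(\op(\nu_S(u))\cap\cl(u)\bigr)^*.
\end{equation}
Joins of locally closed sublocales are called \emph{smooth}. Borrowing a term of Plewe \cite{plewe}, we call a sublocale \emph{rare} if it contains no nonvoid locally closed sublocale of $L$.

Every nonvoid sublocale contains a nonvoid Boolean one. A Boolean sublocale $D$ is the intersection of the dense open sublocales of $\overline D$. Each of its sublocales is Boolean, and is both open and closed in $D$, so that $\Ss(D)\cong D$. A \emph{point} is a two-element sublocale $\{p,1\}$, which we identify with the prime $p$. A \emph{closed point of $S$} is a point which is a closed piece of $S$. A prime $p$ is \emph{covered} if every subset with meet $p$ contains $p$. We write $\pt(L)$ and $\pt_D(L)$ for the sets of primes and of covered primes. A frame is \emph{$T_D$-spatial} if its covered primes meet-generate it.

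\subsection{Exact and strongly exact filters}

In the frame $\Fi(L)$ of filters, implication is given by
\[
\up a\to F=\{x\in L:x\vee a\in F\},\qquad G\to F=\bigcap_{a\in G}(\up a\to F).
\]
The \emph{kernel} of a sublocale $S$ is the filter $\ker S=\{a\in L:S\se\op(a)\}$. We write $\ker_LS$ when the ambient frame matters. The kernel is all of $L$ only for $S=\void$, and
\begin{equation}\label{e:ker}
\ker\bigvee_iS_i=\bigcap_i\ker S_i,\qquad \ker(S\cap\cl(a))=\up a\to\ker S.
\end{equation}
The following may be taken as the definition of the two classes of filters that we need.

\begin{theorem}[\cite{mps}, \cite{jakl}]\label{t:kernels}
The strongly exact filters are the kernels of sublocales. They form a sublocale $\fse(L)\se\Fi(L)$, and $\ker$ is an anti-isomorphism from the lattice of fitted sublocales onto $\fse(L)$. The exact filters are the kernels of smooth sublocales. They form the least sublocale $\fe(L)\se\Fi(L)$ containing the principal filters.
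\end{theorem}

\subsection{Raney extensions}

A \emph{Raney extension} of $L$ is a coframe $C$ containing $L$ as a meet-dense subframe, such that the inclusion preserves strongly exact meets. It is \emph{proper} if $c\wedge\bigvee_ia_i=\bigvee_i(c\wedge a_i)$ for all $c\in C$ and $a_i\in L$. It is determined by the collection of filters $\F=\{\up c\cap L:c\in C\}$, which is anti-isomorphic to $C$. We identify the extension with $\F$, and write $\Ra(L)$ for the set of Raney extensions of $L$, ordered by inclusion.

\begin{theorem}[\cite{suarez}, Sections 3, 4 and 6]\label{t:source}
Let $L$ and $M$ be frames.
\begin{enumerate}
\item $\Ra(L)$ is the interval $[\fe(L),\fse(L)]$ of $\Ss(\fse(L))$.
\item The spectrum of $\F\in\Ra(L)$ consists of the points of $L$ whose kernel is in $\F$. The extension is spatial, that is, a fixpoint of the adjunction with spaces, if and only if all its members are intersections of such kernels.
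\item The spectrum of $\fe(L)$ is $\pt_D(L)$, and the spectra of members of $\Ra(L)$ are the sets between $\pt_D(L)$ and $\pt(L)$.
\item A frame map $h:L\to M$ extends to a morphism of Raney extensions from $\F\in\Ra(L)$ to $\G\in\Ra(M)$ if and only if $h^{-1}(G)\in\F$ for all $G\in\G$.
\end{enumerate}
\end{theorem}

The extensions of the form $\fe(L)$ are called $T_D$.

\section{Convex sublocales}\label{s:convex}

The \emph{hull} of a sublocale $S$ is $\hull(S)=\fit(S)\cap\overline S$. This is a closure operator which does not change kernels. Its fixpoints are the intersections of a fitted and a closed sublocale, and we call them \emph{convex}. Locally closed sublocales and Boolean sublocales are convex. For sublocales $S\se M\se L$ we have $\hull_M(S)=\hull_L(S)\cap M$.

Let $\K$ be a sublocale of $\fse(L)$. We call $S\in\Ss(L)$ a \emph{$\K$-sublocale} if $\ker S\in\K$, and we call it \emph{$\K$-free} if it contains no nonvoid $\K$-sublocale. By \eqref{e:ker}, joins and closed pieces of $\K$-sublocales are $\K$-sublocales, and so are their hulls and fittings. In the language of fitted sublocales this observation appears in \cite{biframes}.

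\begin{lemma}\label{l:member}
A sublocale $S$ is a $\K$-sublocale if and only if no nonvoid closed piece of $S$ has a $\K$-free hull.
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, let $U$ be the join of all $\K$-sublocales contained in $\fit(S)$, so that $\ker S\se\ker U\in\K$. If $a\notin\ker S$, then $S\cap\cl(a)$ is nonvoid. Its hull lies in $\fit(S)\cap\cl(a)$ and contains a nonvoid $\K$-sublocale. Hence $U$ meets $\cl(a)$, and $a\notin\ker U$.
\end{proof}

\begin{lemma}\label{l:generated}
Let $\A\se\Ss(L)$ contain all nonvoid closed pieces of its members, and let $\K$ consist of the kernels of joins of members of $\A$. Then $\K$ is a sublocale of $\fse(L)$. A convex sublocale is $\K$-free if and only if it contains no nonvoid member of $\A$.
\end{lemma}
\begin{proof}
By \eqref{e:ker}, $\K$ is closed under intersections and under each $\up a\to-$, so it is a sublocale. Members of $\A$ are $\K$-sublocales. Conversely, let $T$ be fitted and let $U\se T\cap\cl(a)$ be nonvoid, with $\ker U=\ker\bigvee_iU_i$ and $U_i\in\A$. All the $U_i$ lie in $\fit(U)\se T$. As $a\notin\ker U$, some $U_i$ meets $\cl(a)$, and then $U_i\cap\cl(a)$ is the required member of $\A$.
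\end{proof}

In particular, \emph{a convex sublocale is $\fe(L)$-free if and only if it is rare}. We will use this without further mention. By Theorem \ref{t:source}(3), a point is rare if and only if its prime is not covered.

For a sublocale $S\se L$ put
\[
\Sigma(S)=\{\ker U:U\in\Ss(L),\ U\se S\}.
\]
By Lemma \ref{l:generated} this is a sublocale of $\fse(L)$. It meets $\K$ exactly when $S$ is not $\K$-free. Since $\ker_LU=\nu_S^{-1}(\ker_SU)$ for $U\se S$, and $\nu_S$ is onto, the map $F\mapsto\nu_S^{-1}(F)$ is an isomorphism $\fse(S)\cong\Sigma(S)$.

\begin{lemma}\label{l:transfer}
Suppose that a sublocale $M\se L$ contains all rare sublocales of $L$. Then $\F\mapsto\F\cap\Sigma(M)$ is an isomorphism from $\Ra(L)$ onto $[\fe(L)\cap\Sigma(M),\Sigma(M)]$.
\end{lemma}
\begin{proof}
Let $\K=\fe(L)\vee\Sigma(M)$. A nonvoid convex sublocale either contains a nonvoid locally closed sublocale or lies in $M$, so it is never $\K$-free. By Lemma \ref{l:member}, $\K=\fse(L)$. The claim is now the isomorphism $[x,x\vee y]\cong[x\wedge y,y]$, valid in any distributive lattice.
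\end{proof}

Let $S=T\cap\cl(a)$, with $T$ fitted. Then, in the frame $\fse(L)$,
\begin{equation}\label{e:sigma}
\Sigma(S)=\cl(\ker T)\cap\op(\up a).
\end{equation}
Indeed, $\ker U$ belongs to the right-hand side if and only if $U\se T$ and $\ker U=\ker(U\cap\cl(a))$. This holds when $U\se S$, and when it holds $\ker U$ is the kernel of $U\cap\cl(a)\se S$. In particular $\Sigma(S)$ is complemented.

Write $Z(\K)$ for the frame $[\K,\fse(L)]^{op}$, whose joins are intersections of sublocales. Each $\K$-free convex sublocale $S$ gives an element $z(S)=\Sigma(S)^*$ of $Z(\K)$. For $\X\in Z(\K)$, we have $z(S)\le\X$ if and only if $S$ is $\X$-free.

\begin{lemma}\label{l:z}
The map $z$ from $\K$-free convex sublocales to $Z(\K)$ has the following properties.
\begin{enumerate}
\item It is an order embedding, and it preserves binary meets and the least element.
\item Its image join-generates $Z(\K)$.
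\item For every subset $F\se L$ we have $z(S)=z\bigl(S\cap\bigcap_{a\in F}\op(a)\bigr)\vee\bigvee_{a\in F}z(S\cap\cl(a))$.
\item If $D$ is Boolean, then $z$ restricts to an isomorphism $\Ss(D)\cong\da z(D)$. Hence $\da z(D)\cong D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{e:sigma} and Theorem \ref{t:kernels}, $\Sigma$ preserves binary intersections of convex sublocales. Also, $\Sigma(S)$ is void exactly when $S$ is. Suppose that $\Sigma(S)\se\Sigma(T\cap\cl(a))$, with $T$ fitted. Then $\ker T\se\ker S$, so $S\se T$. Moreover $\Sigma(S\cap\op(a))\se\Sigma(\cl(a))\cap\Sigma(\op(a))$ is void, so $S\se\cl(a)$.

(2) Let $\X\in Z(\K)$, and let $\X'\supseteq\X$ be the intersection of the $\Sigma(S)^*$ with $S$ convex and $\X$-free. The $\X$-free and the $\X'$-free convex sublocales are the same, so $\X=\X'$ by Lemma \ref{l:member}.

(3) The right-hand side is below $z(S)$ by (1). Call it $\X$, and let $U\se S$ be an $\X$-sublocale. For $a\in F$, the $\X$-sublocale $U\cap\cl(a)$ is void. So $U$ lies in $S\cap\bigcap_{a\in F}\op(a)$, and is itself void. Thus $z(S)\le\X$.

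(4) The frame $\Sigma(D)\cong\Ss(D)^{op}$ is Boolean. Its sublocales are therefore closed, and so they are the $\Sigma(D')$ with $D'\se D$. If $\X\supseteq\Sigma(D)^*$, and $\Sigma(D')$ is the complement of $\X\cap\Sigma(D)$ in $\Sigma(D)$, then $\X=\Sigma(D')^*$.
\end{proof}

\section{The realization theorem}\label{s:real}

We call a sublocale $\K\se\fse(M)$ \emph{admissible} if no nonvoid Boolean $\K$-sublocale of $M$ is rare. Equivalently, every Boolean $\K$-sublocale $D$ is smooth, because the complement in $D$ of the largest smooth sublocale contained in $D$ is a rare $\K$-sublocale. Since Boolean sublocales are convex, $\fe(M)$ is admissible. Sublocales of admissible sublocales are admissible.

Given an admissible $\K$, we will embed $M$ in a frame $L$ in such a way that the sublocales of $M$ with exact kernel in $L$ are the $\K$-sublocales, while no rare sublocales appear outside $M$.

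\subsection{Gluing a Boolean algebra to a frame}

We use a two-sided form of Artin gluing (compare \cite{wraith}). A \emph{gluing triple} $(B,\varphi,\psi)$ on $M$ consists of a complete Boolean algebra $B$ and maps $\varphi:M\to B$ and $\psi:B\to M$ which preserve finite meets, including the top, and satisfy $a\le\psi\varphi(a)$ for all $a\in M$. It determines the subframe
\[
L=\{(a,x)\in M\times B:x\le\varphi(a),\ a\le\psi(x)\}
\]
of $M\times B$. The first projection $h:L\to M$ is a surjection with right adjoint $a\mapsto(a,\varphi(a))$, and we use it to regard $M$ as a sublocale of $L$. For $(a,x)\in L$ put
\[
N(a,x)=\op(a,\varphi(a))\cap\cl(a,x).
\]

\begin{lemma}\label{l:glue}
Let $L$ be the frame determined by a gluing triple on $M$.
\begin{enumerate}
\item The sublocales of $N(a,x)$ are the $N(a,x')$ with $x\le x'\le\varphi(a)$. A sublocale of $L$ lies in $M$ if and only if it meets no $N(a,x)$. In particular, all rare sublocales of $L$ lie in $M$.
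\item Let $S$ be a sublocale of $M$ with least element $s$, and let $b=\varphi(a)\wedge\neg x$. Then $N(a,x)\se\hull_L(S)$ if and only if
\begin{equation}\label{e:hull}
b\wedge\varphi(s)=0,\qquad\text{and}\qquad b\le y\ \text{ whenever }\ \psi(y)\in\ker_MS.
\end{equation}
\item If $v\le w\le\psi\varphi(v)$ in $M$, then the sublocale $\op(w)\cap\cl(v)$ of $M$ is locally closed in $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The interval of $L$ from $(a,x)$ to $(a,\varphi(a))$ is $\{a\}\times[x,\varphi(a)]$. So $N(a,x)$ is Boolean, and its sublocales are its closed pieces $N(a,x')$. The second claim is \eqref{e:zd}, and the third follows from the first two.

(2) By \eqref{e:lc}, $N(a,x)$ lies in $\cl(a',x')$ if and only if $b\wedge x'=0$, and in $\op(a',x')$ if and only if $b\le x'$. The closure of $S$ in $L$ is $\cl(s,\varphi(s))$, which accounts for the first condition. Next, $S\se\op(a',x')$ if and only if $a'\in\ker_MS$, and in that case $\psi(x')\in\ker_MS$. Conversely, if $a'=\psi(y)\in\ker_MS$, then $(a',y\wedge\varphi(a'))\in L$. So the second condition says that $N(a,x)\se\fit_L(S)$.

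(3) We have $(w,\varphi(v))\in L$. The sublocale $\op(w,\varphi(v))\cap\cl(v,\varphi(v))$ meets no $N(a,x)$, because
\[
(w,\varphi(v))\wedge(a,\varphi(a))\le(v,\varphi(v))\vee(a,x).
\]
Hence it equals its intersection with $M$, which is $\op(w)\cap\cl(v)$.
\end{proof}

The next lemma supplies the triples that will make prescribed kernels exact. Its proof uses a tree of approximations, in the manner of forcing.

\begin{lemma}\label{l:tree}
Let $T$ be a frame which is not Boolean. There are a gluing triple $(B,\varphi,\psi)$ on $T$, with $B$ nontrivial, and an element $d\in T$ such that:
\begin{enumerate}
\item $\varphi(0)=0$, $\varphi(d)=1$ and $d\le\psi(0)$;
\item $\psi(y)=1$ implies $y=1$;
\item for each nonzero $b\in B$ there is $t\neq1$ in $T$ such that, for all $a\in T$,
\begin{enumerate}
\item if $b\wedge\varphi(a)=0$, then $a\le t$;
\item if $a\vee t\ne1$, then there is $y\in B$ with $a\le\psi(y)$ and $b\nleq y$.
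\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
As $T$ is not Boolean, there is $d\ne1$ with $\neg d=0$. Call $(u,t)\in T\times T$ a \emph{condition} if $u\le d\le t\ne1$ and $\neg u\le t$. A \emph{node} is a finite sequence
\[
\sigma=((u_1,t_1,n_1),\dots,(u_k,t_k,n_k)),
\]
where the $(u_j,t_j)$ are conditions, $u_1\ge\dots\ge u_k$, $t_1\le\dots\le t_k$, and $n_j\in\omega$. Let $(u_\sigma,t_\sigma)$ be the last condition of $\sigma$, or $(d,d)$ if $\sigma$ is empty. Let $B$ be the regular open algebra of the tree of nodes, and let $[\sigma]\in B$ be the element determined by $\sigma$. Thus the $[\sigma]$ are nonzero and join-generate $B$, and $[\emptyset]=1$. We have $[\tau]\le[\sigma]$ if $\tau$ extends $\sigma$, and $[\sigma]\wedge[\tau]=0$ if neither node extends the other. Define
\[
\varphi(a)=\bigvee\{[\sigma]:u_\sigma\le a\}.
\]
Let $\psi(x)$ be the join of all $a\in T$ for which there are nodes $\sigma_1,\dots,\sigma_m$, with $m\ge0$, such that
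\begin{equation}\label{e:psi}
\varphi(a)\le x\vee[\sigma_1]\vee\dots\vee[\sigma_m]\qquad\text{and}\qquad a\le t_{\sigma_j}\text{ for all }j.
\end{equation}
Both maps are monotone and preserve the top. If $u_\sigma\le a$ and $u_\tau\le a'$, and $\tau$ extends $\sigma$, then $u_\tau\le a\wedge a'$. So $\varphi$ preserves binary meets. If $a$ satisfies \eqref{e:psi} for $x$ and $a'$ does so for $x'$, then $a\wedge a'$ does so for $x\wedge x'$, using both lists of nodes. So $\psi$ preserves binary meets. Taking $m=0$ gives $a\le\psi\varphi(a)$. Item (1) holds because $u_\sigma\neq0$ for all $\sigma$, and $u_\emptyset=t_\emptyset=d$.

We claim that, for every node $\sigma$,
\begin{equation}\label{e:claim}
\psi(\neg[\sigma])=t_\sigma.
\end{equation}
The inequality $\ge$ follows from \eqref{e:psi} with the single node $\sigma$. For the other, suppose that some $a\nleq t_\sigma$ satisfies \eqref{e:psi} for $x=\neg[\sigma]$. Put $u=u_\sigma\wedge a$ and $t=t_\sigma\vee\neg u$. Since $a\wedge\neg u\le\neg u_\sigma\le t_\sigma$, we have $a\wedge t\le t_\sigma$. Therefore $t\ne1$, and $(u,t)$ is a condition. No $\sigma_j$ is an initial segment of $\sigma$, as that would give $a\le t_{\sigma_j}\le t_\sigma$. Choose $n\in\omega$ occurring in no $\sigma_j$, and let $\tau$ be $\sigma$ followed by $(u,t,n)$. Then $[\tau]\le\varphi(a)$, while $[\tau]$ is disjoint from $\neg[\sigma]$ and from every $[\sigma_j]$. This contradicts \eqref{e:psi} and proves the claim.

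If $y\ne1$, then $y\le\neg[\sigma]$ for some $\sigma$, so $\psi(y)\le t_\sigma\ne1$. This is (2). For (3), choose $[\sigma]\le b$ and put $t=t_\sigma$. If $b\wedge\varphi(a)=0$, then $a\le\psi\varphi(a)\le\psi(\neg[\sigma])=t$. If $a\vee t\ne1$, let $\tau$ be $\sigma$ followed by $(u_\sigma,a\vee t,0)$. By \eqref{e:claim}, $y=\neg[\tau]$ is as required.
\end{proof}

\subsection{Prescribing the exact filters}

Fix a frame $M$ and an admissible $\K\se\fse(M)$. We consider two families of gluing triples on $M$.

\begin{itemize}
\item For each nonvoid $\K$-free Boolean sublocale $D\se M$, let
\[
B_D=D^\omega,\qquad\varphi_D(a)=(\nu_D(a))_{n\in\omega},\qquad\psi_D(x)=\bigvee_m\bigwedge_{n\ge m}x_n,
\]
where the join is computed in $D$. Note that $\psi_D\varphi_D=\nu_D$.
\item For each $\K$-sublocale $T\se M$ which is not Boolean, take $(B,\varphi,\psi)$ and $d$ from Lemma \ref{l:tree}. Put $B_T=B$, $\varphi_T=\varphi\nu_T$ and $d_T=d$, and let $\psi_T$ be $\psi$ followed by the inclusion $T\se M$.
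\end{itemize}
With $i$ ranging over the indices of both families, we obtain a single gluing triple
\[
B=\prod_iB_i,\qquad\varphi(a)=(\varphi_i(a))_i,\qquad\psi(x)=\bigwedge_i\psi_i(x_i).
\]
Let $L$ be the frame it determines. An element $b\in B$ satisfies \eqref{e:hull} if and only if each $b_i$ satisfies \eqref{e:hull} for the $i$-th triple. For $D$ in the first family and $n\in\omega$, let $e^{D,n}\in B$ be $0$ at the $n$-th place of the component $D$, and $1$ everywhere else. Then $\psi(e^{D,n})=1$.

\begin{proposition}\label{p:key}
For every sublocale $S\se M$, the sublocale $\hull_L(S)$ is rare in $L$ if and only if $\hull_M(S)$ is $\K$-free.
\end{proposition}
\begin{proof}
Suppose that $\hull_M(S)$ contains a nonvoid $\K$-sublocale $T$. As $\hull_L(T)\se\hull_L(S)$, it suffices to show that $\hull_L(T)$ is not rare.

If $T$ is not Boolean, let $b\in B$ be $1$ in the component $T$ and $0$ elsewhere, and put $x=\varphi(d_T)\wedge\neg b$. By Lemma \ref{l:tree}(1), $(d_T,x)\in L$ and $\varphi(d_T)\wedge\neg x=b\ne0$. By Lemma \ref{l:tree}(1) and (2), $b$ satisfies \eqref{e:hull} for the sublocale $T$. So $\hull_L(T)$ contains the nonvoid locally closed sublocale $N(d_T,x)$.

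If $T$ is Boolean, then by admissibility it contains a nonvoid sublocale $W=\op(w)\cap\cl(v)$ of $M$, with $v\le w$. By Lemma \ref{l:glue}(3), it is enough to check that $w\le\psi_i\varphi_i(v)$ for all $i$. For $i=D$ in the first family, $D\cap W$ is a closed piece of $T$, hence a $\K$-sublocale, hence void. This means that $w\le\nu_D(v)$. Now let $i$ be in the second family, and write $d=d_i$. We have $d\le\psi_i(0)\le\psi_i\varphi_i(v)$. Since $\varphi_i(d)=1$, we also have $\varphi_i(d\to v)\le\varphi_i(v)$, and so $d\to v\le\psi_i\varphi_i(v)$. The interval $[v,w]$ is Boolean, and the complement in it of $(d\wedge w)\vee v$ lies below $d\to v$. Thus
\[
w\le d\vee(d\to v)\le\psi_i\varphi_i(v).
\]

For the converse, suppose that $\hull_L(S)$ contains a nonvoid locally closed sublocale $W=\op(w,y)\cap\cl(v,x)$ of $L$.

Assume first that $W\se M$, so that $W\se\hull_M(S)$. We show that $W$ is not $\K$-free. Otherwise it contains some $D$ from the first family, and then $\nu_D(v)$ is the bottom of $D$ and $\nu_D(w)=1$. Hence $x_D=0$ and $\psi_D(y_D)=1$, so that $y_D$ is nonzero at some place $n$. Then $y\nleq x\vee e^{D,n}$, and so $W$ meets $N(1,e^{D,n})$. This contradicts $W\se M$.

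Assume now that $W\nsubseteq M$. By Lemma \ref{l:glue}(1), $W$ contains a nonvoid $N(a,x')$. By Lemma \ref{l:glue}(2), some nonzero $b\in B$ satisfies \eqref{e:hull}. In particular $b$ lies below every $e^{D,n}$, so $b_T\ne0$ for some $T$ in the second family. Let $t\in T$ be given for $b_T$ by Lemma \ref{l:tree}(3). Then $T\cap\cl(t)$ is a nonvoid $\K$-sublocale, and we show that it lies in $\hull_M(S)$. By (3a) we have $s\le\nu_T(s)\le t$, so it lies in the closure of $S$. Let $a\in\ker_MS$, and suppose that $T\cap\cl(t)\nsubseteq\op(a)$. Then the join of $\nu_T(a)$ and $t$ in $T$ is not $1$. By (3b) there is $y'\in B_T$ with $a\le\psi_T(y')$ and $b_T\nleq y'$, contrary to \eqref{e:hull}.
\end{proof}

For a frame surjection $h:L\to M$ and $\F\in\Ra(L)$, we define the \emph{trace} of $\F$ on $M$ as
\[
\F|_h=\{F\in\fse(M):h^{-1}(F)\in\F\}.
\]
When $M$ is regarded as a sublocale of $L$, the isomorphism $\fse(M)\cong\Sigma(M)$ takes $\F|_h$ to $\F\cap\Sigma(M)$.

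\begin{theorem}\label{t:main}
For a frame $M$ and a sublocale $\K\se\fse(M)$, the following are equivalent.
\begin{enumerate}
\item $\K$ is admissible.
\item There is a frame surjection $h:L\to M$ such that $\F\mapsto\F|_h$ is an isomorphism
\[
\Ra(L)\cong[\K,\fse(M)].
\]
\item There is a frame surjection $h:L\to M$ with $\fe(L)|_h=\K$.
\end{enumerate}
In (2), one can also require that $M$ contain all rare sublocales of $L$.
\end{theorem}
\begin{proof}
Assume (1), and let $h:L\to M$ be constructed as above. Let $S\se M$ be a sublocale. By Lemma \ref{l:member}, $\ker_LS$ is exact if and only if no nonvoid closed piece of $S$ has a rare hull in $L$. By Proposition \ref{p:key} and Lemma \ref{l:member} again, this holds if and only if $\ker_MS\in\K$. So $\fe(L)|_h=\K$. Now (2) and the last claim follow from Lemmas \ref{l:glue}(1) and \ref{l:transfer}.

Item (2) implies (3), as isomorphisms preserve least elements. Assume (3), and let $D\se M$ be a nonvoid Boolean $\K$-sublocale. As a sublocale of $L$, it is convex and has exact kernel. So it contains a nonvoid locally closed sublocale of $L$, which is also locally closed in $M$.
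\end{proof}

By a \emph{quotient} of a Raney extension we mean the codomain of a morphism out of it which is surjective on the underlying frames.

\begin{corollary}\label{c:quotient}
A Raney extension is a quotient of a $T_D$ Raney extension if and only if it is admissible.
\end{corollary}
\begin{proof}
By Theorem \ref{t:source}(4), $\K\in\Ra(M)$ is such a quotient if and only if $\K\se\fe(L)|_h$ for some surjection $h:L\to M$. Apply Theorem \ref{t:main}.
\end{proof}

\section{Spectra and properness}\label{s:spectra}

For $S\in\Ss(L)$, let $\E[S]$ be the sublocale of $\fse(L)$ obtained in Lemma \ref{l:generated} from the locally closed sublocales together with the closed pieces of $S$. It is the least Raney extension containing $\ker S$.

\subsection{When the spectrum determines the extension}

\begin{theorem}\label{t:spectrum}
For a frame $L$, the following are equivalent.
\begin{enumerate}
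\item Distinct Raney extensions of $L$ have distinct spectra in $\pt(L)$.
\item The spectrum map $\Ra(L)\to[\pt_D(L),\pt(L)]$ is an isomorphism.
\item Every nonvoid rare convex sublocale of $L$ has a closed point.
\end{enumerate}
All Raney extensions of $L$ are spatial if and only if these conditions hold and $L$ is $T_D$-spatial.
\end{theorem}
\begin{proof}
Assume (3), and let the spectrum of $\F$ be contained in that of $\G$. Let $S$ be a nonvoid convex $\F$-sublocale. Either $S$ is not rare, or it has a closed point, which is an $\F$-sublocale and hence a $\G$-sublocale. In both cases $S$ is not $\G$-free. Lemma \ref{l:member} now gives $\F\se\G$. As the spectrum map is monotone and onto, (2) follows. Clearly (2) implies (1).

Suppose that $S$ is nonvoid, rare and convex, and has no closed point. Then $\E[S]\ne\fe(L)$. Points are convex, so by Lemma \ref{l:generated} a point in the spectrum of $\E[S]$ is locally closed or is a closed piece of $S$. The latter is excluded, so this spectrum is $\pt_D(L)$, and (1) fails.

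Note that $L$ is $T_D$-spatial if and only if every principal filter is an intersection of kernels of covered points. If all extensions are spatial, then (1) holds, and spatiality of $\fe(L)$ makes $L$ $T_D$-spatial. Conversely, let $L$ be $T_D$-spatial and satisfy (1), and let $\F\in\Ra(L)$. The intersections of kernels of points in the spectrum of $\F$ form a sublocale, by Lemma \ref{l:generated}, and it contains the principal filters. So it is a Raney extension. It has the same spectrum as $\F$, and therefore equals $\F$.
\end{proof}

\subsection{Proper extensions}

\begin{lemma}\label{l:proper}
An extension $\F\in\Ra(L)$ fails to be proper if and only if there are a nonvoid convex $\F$-sublocale $S$ and elements $a_i\in L$ such that $S\se\op(\bigvee_ia_i)$ and every $S\cap\op(a_i)$ is $\F$-free.
\end{lemma}
\begin{proof}
Identify the coframe of the extension with the lattice of fitted $\F$-sublocales. In it, joins are fittings of joins, and $T\wedge\op(a)$ is the largest $\F$-sublocale contained in $T\cap\op(a)$. To test properness it is enough to consider $T\se\op(\bigvee_ia_i)$. For such $T$, the equality $T=\bigvee_i(T\wedge\op(a_i))$ fails if and only if some $\cl(u)$ meets $T$ but meets no $T\wedge\op(a_i)$. The second requirement says that each $T\cap\cl(u)\cap\op(a_i)$ is $\F$-free. So a failure yields $S=T\cap\cl(u)$. Conversely, $S$ yields a failure with $T=\fit(S)$ and $\cl(u)=\overline S$.
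\end{proof}

\begin{theorem}\label{t:proper}
All Raney extensions of $L$ are proper if and only if, for every nonvoid rare convex sublocale $S$ and every cover $S\se\op(\bigvee_ia_i)$, some $\op(a_i)$ contains a nonvoid closed piece of $S$. If $S$ violates this condition, then $\E[S]$ is not proper.
\end{theorem}
\begin{proof}
Assume the condition, and let $S\se\op(\bigvee_ia_i)$ be a nonvoid convex $\F$-sublocale. If $S$ is rare, some $S\cap\op(a_i)$ contains a nonvoid closed piece of $S$. If it is not, some $S\cap\op(a_i)$ contains a nonvoid locally closed sublocale. In both cases that $S\cap\op(a_i)$ is not $\F$-free, so $\F$ is proper by Lemma \ref{l:proper}. If $S$ and the $a_i$ violate the condition, then each $S\cap\op(a_i)$ is $\E[S]$-free by Lemma \ref{l:generated}, and Lemma \ref{l:proper} applies again.
\end{proof}

\subsection{Exact sublocales and D-sublocales}

A sublocale $S\se L$ is a \emph{D-sublocale} if every covered prime of $S$ is covered in $L$. It is \emph{exact} if $\nu_S^{-1}$ takes exact filters to exact filters; this is equivalent to the original definition by \cite[Proposition 6.6]{suarez}. Exact sublocales are D-sublocales, by Theorem \ref{t:source}(3), and \cite{suarez} asks for which frames the converse holds.

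\begin{proposition}
Every D-sublocale of $L$ is exact if and only if every nonvoid sublocale of $L$ with rare hull has, as a frame, a covered prime.
\end{proposition}
\begin{proof}
By Theorem \ref{t:kernels}, $S$ is exact if and only if $\ker_LW$ is exact for all $W$ locally closed in $S$. By Lemma \ref{l:member}, this means that no nonvoid $W$ of this kind has a rare hull in $L$. So a nonvoid sublocale with rare hull and no covered primes is a D-sublocale which is not exact. Conversely, assume the condition, and let $S$ fail to be exact, with witness $W$. A covered prime of $W$ gives a point which is locally closed in $W$, hence in $S$, but is rare in $L$. So $S$ is not a D-sublocale.
\end{proof}

\section{The lattices of Raney extensions}\label{s:lattices}

\subsection{Principal filters}

By Theorem \ref{t:main}, the lattices $\Ra(L)$ are the intervals $[\K,\fse(M)]$ with $\K$ admissible. Dropping admissibility costs only a Boolean factor.

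\begin{theorem}\label{t:filters}
For a lattice $\Lambda$, the following are equivalent.
\begin{enumerate}
\item $\Lambda\cong[\K,\fse(M)]$ for some frame $M$ and some sublocale $\K\se\fse(M)$.
\item $\Lambda\times B\cong\Ra(L)$ for some frame $L$ and some complete Boolean algebra $B$.
\item $\Lambda$ is isomorphic to a principal filter of $\Ra(L)$ for some frame $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (2) implies (3), and (3) implies (1) by the interval theorem. Assume (1). Choose a maximal family $(D_j)_j$ of pairwise disjoint nonvoid rare Boolean $\K$-sublocales of $M$, and put
\[
\K'=\K\cap\bigcap_j\Sigma(D_j)^*.
\]
This is admissible. Indeed, a nonvoid rare Boolean $\K'$-sublocale $D$ would meet some $D_j$, and $D\cap D_j$ would be a nonvoid $\K'$-sublocale of the $\K'$-free sublocale $D_j$.

We now compute in the frame $\Ss(\fse(M))^{op}$, where $\K'$ is the join of $\K$ and the $z(D_j)$. These elements are pairwise disjoint, by Lemma \ref{l:z}(1) and because $\Sigma(D_j)\se\K$. By Lemma \ref{l:z}(4), $\da\K'\cong\da\K\times\prod_jD_j$. Thus $[\K',\fse(M)]\cong\Lambda\times B$ with $B=\prod_jD_j$, and Theorem \ref{t:main} gives (2).
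\end{proof}

\subsection{Principal ideals}

By the interval theorem, each principal ideal of $\Ra(L)$ is an interval in the sublocale lattice of a frame. We show that all such intervals occur, even when the spectrum is held fixed.

\begin{theorem}\label{t:ideals}
Let $Q$ be any frame and $Q_0\se Q$ any sublocale. There are a frame $L$ and an extension $\G\in\Ra(L)$ such that:
\begin{enumerate}
\item the principal ideal $[\fe(L),\G]$ is isomorphic to the interval $[Q_0,Q]$ of $\Ss(Q)$;
\item all its members have spectrum $\pt_D(L)$;
\item no member other than $\fe(L)$ is proper.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a set $G$ and a surjection $G\to Q$ which sends infinitely many elements to $1$. Let $P$ be the set of finite subsets of $G$, ordered by inclusion, and let $M$ be the topology on $P$ consisting of the downsets. The opens $\da p$ cover $P$, and each is a finite $T_0$ space. Hence every nonvoid sublocale of $M$ contains a point of $P$. These points are locally closed, so every sublocale of $\fse(M)$ is admissible.

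For $S\in\Ss(M)$, let $a$ be the least open containing the points of $S$. Then $S\cap\cl(a)$ has no points, so it is void, and $\ker S=\up a$. Therefore $\up a\mapsto P\sm a$ identifies $\fse(M)$ with the frame of upsets of $P$. This is the free frame on $G$, with $g$ represented by $\{q\in P:g\in q\}$. The surjection $G\to Q$ thus exhibits $Q$ as a sublocale of $\fse(M)$. The kernel of a point $p$ corresponds to $\{q:q\nsubseteq p\}$. This is not the top, but it lies above every generator $g\notin p$, and one of those is sent to $1$. So no point of $M$ is a $Q$-sublocale.

Apply Theorem \ref{t:main} to $\K=Q_0$, with all rare sublocales of $L$ inside $M$, and let $\G$ be the extension with trace $Q$. This gives (1). Let $\F\in[\fe(L),\G]$. A point of $L$ which is not covered is rare, so it lies in $M$ and is not an $\F$-sublocale. This gives (2).

If $\F\ne\fe(L)$, then by Lemma \ref{l:member} there is a nonvoid rare convex $\F$-sublocale $S$, and $S\se M$. For $p\in P$ choose $a_p\in L$ with $h(a_p)=\da p$. Then $S\se\op(\bigvee_pa_p)$, and each $S\cap\op(a_p)$ is finite. A nonvoid $\F$-sublocale of $S\cap\op(a_p)$ would have a closed point, and this would be a point of $M$ which is an $\F$-sublocale. There is no such point, so (3) follows from Lemma \ref{l:proper}.
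\end{proof}

The proof embeds $Q$ in $\fse(L)$ in such a way that $Q\cap\fe(L)=Q_0$. So every sublocale inclusion is a pullback of one of the inclusions $\fe(L)\se\fse(L)$.

\subsection{\texorpdfstring{$T_1$}{T1} spaces}

For $T_1$ topologies the classification needs no Boolean factor. The sublocale which governs it is the one left after removing all points of the space; compare the pointless parts of completely regular frames studied in \cite{ball}.

\begin{theorem}\label{t:t1}
A lattice is isomorphic to $\Ra(\Omega(X))$ for some $T_1$ space $X$ if and only if it is isomorphic to $\Ss(\fse(M))$ for some frame $M$.
\end{theorem}
\begin{proof}
For a $T_1$ space $X$, put $M_X=\bigcap_{\xi\in X}\op(X\sm\{\xi\})$. The points of $X$ are closed, and every nonvoid locally closed sublocale contains one of them. Hence $M_X$ is the largest rare sublocale of $\Omega(X)$. It is fitted, so it is $\fe(\Omega(X))$-free. By Lemma \ref{l:transfer}, $\Ra(\Omega(X))\cong\Ss(\fse(M_X))$.

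It remains to show that every frame $M$ is isomorphic to some $M_X$. Put $X=(M\sm\{0\})\times\omega$, and consider the gluing triple with $B=\mathcal P(X)$ and
\[
\varphi(a)=\{(m,n)\in X:m\le a\},\qquad\psi(x)=\bigvee\{a\in M:\varphi(a)\sm x\text{ is finite}\}.
\]
If $a'\nleq a$, then $\varphi(a')\sm\varphi(a)$ contains $\{a'\}\times\omega$. So $\psi\varphi$ is the identity, and $a=\psi(x)$ for every $(a,x)$ in the resulting frame $L$. The second projection therefore identifies $L$ with a topology on $X$. For each $\xi\in X$ we have $(1,X\sm\{\xi\})\in L$, so $X$ is $T_1$ and $M\se M_X$. Since $M_X$ is rare, Lemma \ref{l:glue}(1) gives $M_X\se M$.
\end{proof}

\begin{example}
Let $M$ be the chain $\omega+1$. The space $X$ above is a countable $T_1$ space, and $M$ is a rare fitted sublocale of $\Omega(X)$. The finite elements of $M$ have join $1$, and none of the corresponding open sublocales contains a nonvoid closed piece of $M$. By Theorem \ref{t:proper}, the extension $\E[M]$ of $\Omega(X)$ is not proper. No nonvoid closed piece of $M$ is Boolean, so $\E[M]$ is admissible by Lemma \ref{l:generated}. By Corollary \ref{c:quotient}, a quotient of a $T_D$ Raney extension need be neither $T_D$ nor proper, although subspaces of $T_D$ spaces are $T_D$.
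\end{example}

\subsection{The Boolean factor is necessary}

We construct an interval $[\K,\fse(M)]$ which is not isomorphic to any $\Ra(L)$, even abstractly. We begin with a poset.

A \emph{line} is a set $\mathbb R\times\{y\}$ with $y$ irrational, or $\{x\}\times\mathbb R$ with $x$ irrational. For $w\in\mathbb R^2\sm\mathbb Q^2$, let the nonempty set $I(w)\se\{1,2\}$ contain $1$ exactly when $w$ is on a horizontal line, and $2$ exactly when $w$ is on a vertical line. Let $\Gamma$ be the set of triples $\gamma=((w_n)_{n\in\omega},\alpha_1,\alpha_2)$, where $(w_n)$ is a strictly decreasing sequence on a line, $\alpha_1<\omega_1$ and $\alpha_2<\omega_2$. Put $P=\Gamma\times\omega$. For $p=(\gamma,n)$ write $w(p)=w_n$ and $\alpha_i(p)=\alpha_i$. Let $p>q$ mean that $q$ can be reached from $p$ by a nonempty finite sequence of steps of the following kinds:
\begin{enumerate}
\item[(i)] from $p$ to $q$, where $w(p)=w(q)$ and $\alpha_i(p)<\alpha_i(q)$ for all $i\in I(w(p))$;
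\item[(ii)] from $(\gamma,n)$ to $(\gamma,m)$, where $n<m$.
\end{enumerate}
A step of kind (ii) strictly decreases $w(p)$ in the product order, and steps of kind (i) alone cannot form a cycle. So $P$ is a poset.

We call the sets $P_w=\{p:w(p)=w\}$ and $P_\gamma=\{\gamma\}\times\omega$ the \emph{ladders} of $P$. They are order-convex. This is clear for $P_w$, whose order is given by (i). A sequence of steps between two elements of $P_\gamma$ stays on the line of $\gamma$. If that line is horizontal, steps of kind (i) increase $\alpha_1$ and steps of kind (ii) preserve it, so only the latter can occur. The vertical case is the same, with $\alpha_2$. It follows also that a ladder has no infinite ascending chain, and that any two of its elements have a strict lower bound in it.

A \emph{tail} of a ladder $A$ is a set $A\cap\da p$ with $p\in A$. We say that \emph{almost all} elements of $A$ have a property if all elements of some tail have it.

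\begin{lemma}\label{l:rank}
There is no ordinal-valued function $r$ on $P$ such that, for every ladder $A$, almost all $p\in A$ have the property that $r(p)<r(q)$ for almost all $q\in A$.
\end{lemma}
\begin{proof}
Suppose that $r$ is such a function. For each $w$, choose a tail of $P_w$ whose elements have the stated property, and let $\rho(w)$ be the supremum of $r$ on it. Then $\rho(w)$ is a limit ordinal, and for each $\beta<\rho(w)$ we have $\beta<r(q)<\rho(w)$ for almost all $q\in P_w$. Countably many tails of $P_w$ contain a common tail, so $\cf\rho(w)>\omega$. If $I(w)=\{i\}$, then $\cf\rho(w)=\omega_i$. Indeed, the minima of $r$ on the sets $\{p\in P_w:\alpha_i(p)\ge\xi\}$, for $\xi<\omega_i$, form a nondecreasing sequence cofinal in $\rho(w)$.

Let $(w_n)$ be a strictly decreasing sequence on a line. We claim that
\begin{equation}\label{e:mono}
\text{for all large }n,\quad\rho(w_n)\le\rho(w_k)\ \text{ for all large }k.
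\end{equation}
Let $\beta_n<\rho(w_n)$ be the supremum of those $\rho(w_k)$ which are less than $\rho(w_n)$. Choose $\alpha_1$ and $\alpha_2$ so large that $\gamma=((w_n),\alpha_1,\alpha_2)$ satisfies $\beta_n<r(\gamma,n)<\rho(w_n)$ for all $n$. Then $\rho(w_k)<\rho(w_n)$ implies $r(\gamma,k)<r(\gamma,n)$, and \eqref{e:mono} follows from the hypothesis on $P_\gamma$.

Next we show that every open interval of a line has a subinterval on which $\rho$ is constant. Let $\delta$ be least such that $\{\rho\le\delta\}$ is dense in some subinterval $J$. The set $\{\rho>\delta\}$ is not dense in $J$, since a decreasing sequence alternating between the two sets would violate \eqref{e:mono}. Shrinking $J$, we may assume that $\rho\le\delta$ on $J$. For $\beta<\delta$, the set $\{\rho\le\beta\}$ is nowhere dense in $J$. Suppose that $\{\rho<\delta\}$ were dense in $J$. The supremum of $\rho$ on a countable dense subset of it would be $\delta$, so that $\cf\delta=\omega$. Then $\delta$ would not be a value of $\rho$, and $J$ would be a countable union of nowhere dense sets, contrary to the Baire category theorem. Hence $\rho=\delta$ on a subinterval.

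An interval of a line contains a point with a rational coordinate. So, on an interval where $\rho$ is constant, its cofinality is $\omega_1$ if the line is horizontal and $\omega_2$ if it is vertical. For each irrational $y$, choose an interval $J_y$ with rational endpoints such that $\cf\rho=\omega_1$ on $J_y\times\{y\}$. By the Baire category theorem, there is $J$ such that $\{y:J_y=J\}$ is dense in some interval $J'$. Take an irrational $x\in J$. Then $\cf\rho=\omega_1$ on a dense subset of $\{x\}\times J'$, while $\cf\rho=\omega_2$ on a subinterval of it. This is a contradiction.
\end{proof}

Let $\kappa=|P|$, and let $B$ be the regular open algebra of the tree of binary sequences of length less than $\kappa^+$. It is atomless. As chains of size at most $\kappa$ in the tree have bounds, the intersection of $\kappa$ many dense downsets of $B\sm\{0\}$ is dense. Both properties pass to nontrivial principal ideals of $B$. Consider the subframe
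\[
M=\{f\in B^P:\text{if }p>q\text{ and }f(q)\ne0,\text{ then }f(p)=1\}
\]
of $B^P$. It contains the characteristic function $\chi_U$ of each upset $U\se P$. For an order-convex $A\se P$, put
\[
S_A=\op(\chi_{\up A})\cap\cl(\chi_{\up A\sm A}).
\]
By \eqref{e:lc}, $S_A\se\op(f)$ if and only if $f=1$ on $A$, and $S_A\se\cl(f)$ if and only if $f=0$ on $A$. The sublocale $S_p=S_{\{p\}}$ is isomorphic to $B$, and it lies in $S_A$ when $p\in A$. Define
\[
\K=\bigcap\{\Sigma(S_A)^*:A\text{ is a ladder}\}.
\]

\begin{lemma}\label{l:Z}
The frame $Z(\K)$ has no atoms. For each ladder $A$, it has a completely prime filter $\mathfrak x_A$ each of whose members lies above $z(S_q)$ for almost all $q\in A$.
\end{lemma}
\begin{proof}
The $z(S_A)$ have join $1$, so an atom would lie below one of them. By Lemma \ref{l:z}, it would be $z(D)$ for a point $D\se S_A$. As $A$ has no infinite ascending chain, there is a maximal $p\in A$ with $D\se\op(\chi_{\up p})$. For $q>p$ we have $D\se\cl(\chi_{\up q})$, by maximality if $q\in A$, and because $D\se S_A$ otherwise. So $D\se S_p$, which is impossible since $B$ is atomless.

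The filter $\ker S_A$ is prime. Indeed, if neither $f$ nor $g$ is constantly $1$ on $A$, then both vanish at some $q\in A$. So $\ker S_A$ is a prime element of $\fse(M)$, and it belongs to a join of two sublocales only if it belongs to one of them. It does not belong to $\K$. It follows that
\[
\mathfrak x_A=\{\X\in Z(\K):\ker S_A\notin\X\}
\]
is a completely prime filter of $Z(\K)$. Let $\X\in\mathfrak x_A$. By Lemma \ref{l:member}, some nonvoid $S_A\cap\cl(f)$ is $\X$-free. Then $f(p)\neq1$ for some $p\in A$. For all $q<p$ in $A$ we get $S_q\se S_A\cap\cl(f)$, and so $z(S_q)\le\X$.
\end{proof}

\begin{theorem}\label{t:factor}
The lattice $[\K,\fse(M)]$ just constructed is not isomorphic to $\Ra(L)$ for any frame $L$. So the Boolean factor in Theorem \ref{t:filters} cannot be omitted, and the class of lattices $\Ra(L)$ is not closed under direct factors.
\end{theorem}
\begin{proof}
Suppose otherwise, and identify $Z(\K)$ with $Z(\fe(L))$. Write $z_L$ for the map of Lemma \ref{l:z} on the rare convex sublocales of $L$. A rare point of $L$ would give an atom, so there is none. By Lemma \ref{l:z}(2), for each $p\in P$ there is a nonvoid rare Boolean sublocale $D_p\se L$ with $z_L(D_p)\le z(S_p)$. By Lemma \ref{l:z}(4), $D_p$ is isomorphic to a principal ideal of $B$.

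Fix a ladder $A$. By complete primality, there is a rare convex $T_0\se L$ with $z_L(T_0)\in\mathfrak x_A$. Put
\[
F=\{a\in L:z_L(T_0\cap\op(a))\in\mathfrak x_A\},\qquad T=T_0\cap\bigcap_{a\in F}\op(a).
\]
For $a\in F$, the element $z_L(T_0\cap\cl(a))$ is disjoint from a member of $\mathfrak x_A$. So Lemma \ref{l:z}(3) gives $z_L(T)\in\mathfrak x_A$. If $T$ meets $\cl(a)$, then $a\notin F$, and Lemma \ref{l:z}(3), applied to $T$ and $\{a\}$, gives $z_L(T\cap\cl(a))\in\mathfrak x_A$. By Lemmas \ref{l:Z} and \ref{l:z}(1), $T$ and each of its nonvoid closed pieces contain $D_q$ for almost all $q\in A$. Taking the pieces $T\cap\overline D$, we find that almost all $p\in A$ have the following property:
\begin{equation}\label{e:below}
\text{for each nonvoid }D\se D_p,\quad D_q\se\overline D\ \text{ for almost all }q\in A.
\end{equation}

We now remove the dependence on $D$. For $p,q\in P$, consider the nonvoid sublocales $E\se D_p$ such that either $D_q\nsubseteq\overline E$, or $D_q\se\overline D$ for all nonvoid $D\se E$. They form a dense downset among the nonvoid sublocales of $D_p$. By the choice of $B$, there is a nonvoid $E_p\se D_p$ which has this property for all $q$ at once. Write $p\succ q$ if $D_q\se\overline{E_p}$. By \eqref{e:below}, in each ladder almost all $p$ satisfy $p\succ q$ for almost all $q$. If there were no infinite sequence with $p_{n+1}\succ p_n$ for all $n$, the recursion $r(q)=\sup\{r(p)+1:p\succ q\}$ would define a function excluded by Lemma \ref{l:rank}. So such a sequence $(p_n)$ exists.

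Suppose that $\op(a)$ meets $E_{p_n}$. Then it meets the closure of every nonvoid sublocale of $E_{p_{n+1}}$, hence that sublocale itself. So $E_{p_{n+1}}\cap\cl(a)$ is void, and $\op(a)$ contains $E_{p_m}$ for all $m>n$. Let $u$ be the least element of the sublocale $\bigvee_nE_{p_n}$. We have $a\nleq u$ if and only if $\op(a)$ meets some $E_{p_n}$, and therefore $u$ is prime. The point $\{u,1\}$ is not rare, so it is locally closed and hence complemented. As it lies in $\bigvee_nE_{p_n}$, it must lie in some $E_{p_n}$. But $E_{p_n}$ is an atomless Boolean algebra and has no points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ball} R. N. Ball, \emph{Pointless parts of completely regular locales}, arXiv:2305.00096.

\bibitem{brsw} G. Bezhanishvili, R. Raviprakash, A. L. Suarez and J. Walters-Wayland, \emph{McKinsey-Tarski algebras and Raney extensions}, arXiv:2509.01233.

\bibitem{jakl} T. Jakl and A. L. Suarez, \emph{Canonical extensions via fitted sublocales}, arXiv:2404.18325.

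\bibitem{mps} M. A. Moshier, A. Pultr and A. L. Suarez, \emph{Exact and strongly exact filters}, Applied Categorical Structures 28 (2020).

\bibitem{pp} J. Picado and A. Pultr, \emph{Frames and Locales: Topology without Points}, Birkh\"auser, 2012.

\bibitem{plewe} T. Plewe, \emph{Higher order dissolutions and Boolean coreflections of locales}, Journal of Pure and Applied Algebra 154 (2000).

\bibitem{prezado} R. Prezado and A. L. Suarez, \emph{A general framework for the faithful pointfree representation of $T_0$-spaces}, arXiv:2606.28691.

\bibitem{suarez} A. L. Suarez, \emph{Raney extensions: a pointfree theory of $T_0$ spaces based on canonical extension}, arXiv:2405.02990.

\bibitem{biframes} A. L. Suarez, \emph{Strictly zero-dimensional biframes and Raney extensions}, arXiv:2509.20821.

\bibitem{wraith} G. Wraith, \emph{Artin glueing}, Journal of Pure and Applied Algebra 4 (1974).

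\end{thebibliography}

\end{document}
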